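\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\cw}{\mathsf{w}}
\newcommand{\ncw}{\mathsf{ncw}}
\newcommand{\mw}{\mathsf{mw}}
\newcommand{\fcom}{f_{\textup{com}}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\eps}{\varepsilon}

\title{Algebraic branching programs, border complexity,\\ and counting monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Nisan, approximation never lowers the width of a noncommutative algebraic branching program (ABP) with one source and one sink. Bl\"aser, Ikenmeyer, Mahajan, Pandey and Saurabh showed that this fails for trace ABPs: for every format with layers of size at least two, they gave a polynomial $f_0$ that can be approximated in that format but not computed in it. Their proof compares the dimensions of two tangent spaces by means of flows.

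We prove the same theorem, for the same $f_0$, by counting monomials. The argument takes about a page, uses only elementary linear algebra, and works over every field. We also give short proofs of the commutative and monotone versions.
\end{abstract}

\section{Introduction and Results}\label{sec:intro}

An \emph{algebraic branching program} (ABP) of \emph{format} $w=(w_1,\dots,w_d)$ is a sequence of matrices $M_1,\dots,M_d$ of homogeneous linear forms over a field $\F$, where $M_i$ has size $w_i\times w_{i+1}$ and $w_{d+1}=w_1$. It computes the polynomial $\tr(M_1\cdots M_d)$, and its \emph{width} is $\max_i w_i$. One can view the entries of $M_i$ as labels on the edges between two consecutive layers of a digraph. As in \cite{BIMPS20}, we call this the \emph{trace model}, and we call the case $w_1=1$ the \emph{single-(source,sink) model}.

The least width of a trace ABP for $f$ is written $\ncw(f)$ if the variables do not commute and $\cw(f)$ if they do. It is written $\mw(f)$ if the variables commute and the ABP is \emph{monotone}, that is, has nonnegative real coefficients. An underline denotes \emph{border} complexity. Here the coefficients may be Laurent polynomials in $\eps$ (nonnegative for small $\eps>0$ in the monotone case), and the ABP only has to compute $f+O(\eps)$. Over $\R$ or $\C$ one may instead allow arbitrary coefficient-wise limits, and the separations below hold for either definition.

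\subsection*{Noncommutative ABPs}

Nisan \cite{Nis91} expressed the optimal width in the noncommutative single-(source,sink) model through matrix ranks, so in that model complexity and border complexity agree. Confirming a prediction of Forbes, Bl\"aser, Ikenmeyer, Mahajan, Pandey and Saurabh \cite[Theorem~5.2]{BIMPS20} proved that the trace model behaves differently. For every $d\ge3$ and every format $w$ with all $w_i\ge2$, they constructed a limit $f_0$ of format $w$ ABPs that has no ABP of format $w$. For $w=(m,\dots,m)$ this gives
\begin{equation}\label{eq:nc}
\underline{\ncw}(f_0)=m<\ncw(f_0).
\end{equation}

We give a new proof of their theorem (Theorem~\ref{thm:main}) in this full generality. The trace of a product of generic matrices has $w_1\cdots w_d$ monomials, and $f_0$ consists of some, but not all, of them. An ABP of format $w$ for $f_0$ would amount to a change of basis in each of the $d$ matrix spaces. But no such change of basis can bring the number of monomials below $w_1\cdots w_d$.

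\subsection*{Commutative and monotone ABPs}

It is stated in \cite{BIMPS20}, with the proof omitted as analogous, that also
\begin{equation}\label{eq:comm}
\underline{\cw}(f_0)<\cw(f_0)\qquad\text{and}\qquad\underline{\mw}(f_0)<\mw(f_0).
\end{equation}
A commutative ABP can use variables from different layers in the same monomial position, so \eqref{eq:comm} does not follow formally from \eqref{eq:nc}. We prove it by counting the variables in a single partial derivative. For comparison, we also include a short proof of the result of \cite{BIMPS20} that approximation does not help monotone single-(source,sink) ABPs.

\subsection*{Structure of the paper}

Section~\ref{sec:construction} defines $f_0$ and reduces the main theorem to two lemmas, which Section~\ref{sec:counting} proves. Sections~\ref{sec:comm} and~\ref{sec:closed} treat the commutative and monotone statements and are not needed for the main theorem.

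\section{Related work}

Noncommutative trace ABPs are also known as tensor network states on a cycle. In that language, Landsberg, Qi and Ye \cite{LQY12} had already shown that they do not form a closed set. They take a limit tensor similar to $f_0$, observe that it is concise (it needs all its variables, in every basis), and argue that its stabilizer has larger dimension than that of matrix multiplication. Barthel, Lu and Friesecke \cite{BLF22} rework and extend this result. The proof in \cite{BIMPS20} takes its plan from H\"uttenhain and Lairez \cite{HL16} and has the same two steps. Its second step splits each of two tangent spaces into three summands and analyzes them using spaces of flows. For the format $(2,2,2)$, further separating examples are given in \cite{HMS19} and, by means of compressibility, in \cite{CGLS22}. The commutative single-(source,sink) model, which we consider only in the monotone case, was recently shown not to be closed \cite{GLSW26}.

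We take the polynomial $f_0$ from \cite{BIMPS20} and the conciseness step from \cite{LQY12,HL16,BIMPS20}. Our contribution is to replace the dimension computation by the count in Lemma~\ref{lem:count}. For $d=3$ that count comes down to the classical fact that a nonzero slice of the $n\times n$ matrix multiplication tensor has rank at least $n$; see \cite{BCLNWZ25} for a recent use of the least rank of a slice. The dimension of a space of partial derivatives, which we use in Section~\ref{sec:comm}, is a standard measure \cite{NW97}.

\section{Preliminaries}

Fix a field $\F$, an integer $d\ge3$ and a format $w$ with all $w_i\ge2$. Layer indices are read modulo $d$. Consider the digraph whose $i$-th vertex layer is a copy of $[w_i]=\{1,\dots,w_i\}$ and whose $i$-th edge layer is
\[
E^i=\{(a,b,i) : a\in[w_i],\ b\in[w_{i+1}]\}.
\]
The edge $(a,b,i)$ leads from vertex $a$ of layer $i$ to vertex $b$ of layer $i+1$. Put $E=E^1\cup\dots\cup E^d$.

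A \emph{valid path} is a tuple $(e_1,\dots,e_d)\in E^1\times\dots\times E^d$ that forms a directed cycle. Choosing a valid path means choosing one vertex in each layer, so the set $\sP$ of valid paths has $w_1\cdots w_d$ elements. Since any $d-1$ edges of a valid path already visit all its vertices,
\begin{equation}\label{eq:unique}
\text{any $d-1$ edges of a valid path determine the remaining one.}
\end{equation}
We take a variable $x_e$ for each $e\in E$ and write $x_p=x_{e_1}\cdots x_{e_d}$ for $p=(e_1,\dots,e_d)$. The ABP that labels each edge $e$ by $x_e$ computes $\fcom=\sum_{p\in\sP}x_p$.

An ABP of width at most $m$ can be padded with zeros to format $(m,\dots,m)$. Allowing affine labels or additional variables would not help a format $w$ ABP to compute a form of degree $d$ in the $x_e$, because the constant terms and the additional variables can be set to zero.

\section{The separating polynomial \texorpdfstring{$f_0$}{f0}}\label{sec:construction}

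Call the edge $(a,b,i)$ \emph{marked} if $a\equiv b\pmod2$, with one exception: if $d$ is even, we exchange marked and unmarked in the layer $E^d$. Let $k(p)$ be the number of marked edges on a valid path~$p$.

The number $k(p)$ is always odd. Indeed, the parity of the vertex changes an even number of times around a cycle, so the number of edges of $p$ with $a\equiv b\pmod 2$ is congruent to $d$ modulo~$2$. For odd $d$ this number is $k(p)$, and for even $d$ it differs from $k(p)$ by one.

Label the marked edges by $\eps x_e$ and the others by $x_e$, and then divide the labels in $E^1$ by $\eps$. This ABP has format $w$ and computes
\begin{equation}\label{eq:approx}
\sum_{p\in\sP}\eps^{k(p)-1}x_p=f_0+O(\eps),\qquad\text{where}\quad f_0:=\sum_{p\in\sP'}x_p,\quad \sP':=\{p\in\sP: k(p)=1\}.
\end{equation}
For odd $d$ this is exactly the polynomial of \cite{BIMPS20}. The construction for even $d$ is left to the reader there.

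\begin{lemma}\label{lem:paths}
\textup{(a)} Every edge lies on a path in $\sP'$.
\textup{(b)} Every marked edge lies on a valid path that contains a second marked edge. In particular, $|\sP'|<w_1\cdots w_d$.
\end{lemma}
\begin{proof}
As all $w_i\ge2$, every vertex has both a marked and an unmarked outgoing edge. So we can continue a given edge by $d-2\ge1$ further edges, each marked or unmarked as we please, and then close the walk to a valid path $p$ with one last edge. For (a), take the $d-2$ edges unmarked. Then $k(p)\le2$, and $k(p)$ is odd, so $k(p)=1$. For (b), take the first of them marked.
\end{proof}

\begin{theorem}\label{thm:main}
Over any field, for every $d\ge3$ and every format $w=(w_1,\dots,w_d)$ with all $w_i\ge2$, no noncommutative ABP of format $w$ computes $f_0$.
\end{theorem}

Suppose that $f_0=\tr(M_1\cdots M_d)$ in format $w$. For $e\in E^i$, let $A_e\in\F^{w_i\times w_{i+1}}$ be the coefficient of $x_e$ in $M_i$. Comparing the coefficients of the word $x_{e_1}\cdots x_{e_d}$ gives, for all $e_i\in E^i$,
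\begin{equation}\label{eq:coeff}
\tr(A_{e_1}\cdots A_{e_d})=\begin{cases}1&\text{if }(e_1,\dots,e_d)\in\sP',\\0&\text{otherwise.}\end{cases}
\end{equation}
In the next section we prove two statements:
\begin{enumerate}
\item equation \eqref{eq:coeff} forces $(A_e)_{e\in E^i}$ to be a basis of $\F^{w_i\times w_{i+1}}$ for every $i$, and
\item for any such bases, at least $w_1\cdots w_d$ of the traces are nonzero.
\end{enumerate}
By \eqref{eq:coeff} and Lemma~\ref{lem:paths}(b), fewer than $w_1\cdots w_d$ of the traces are nonzero. This contradiction proves Theorem~\ref{thm:main}.

\section{Conciseness and counting}\label{sec:counting}

\begin{lemma}\label{lem:basis}
If \eqref{eq:coeff} holds, then $(A_e)_{e\in E^i}$ is a basis of $\F^{w_i\times w_{i+1}}$ for every $i$.
\end{lemma}
\begin{proof}
Let $e\in E^i$. By Lemma~\ref{lem:paths}(a) there is a path $(e_1,\dots,e_d)\in\sP'$ with $e_i=e$. By \eqref{eq:coeff} and \eqref{eq:unique}, the linear form
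\[
Y\mapsto\tr(A_{e_1}\cdots A_{e_{i-1}}\,Y\,A_{e_{i+1}}\cdots A_{e_d})
\]
is $1$ on $A_e$ and $0$ on $A_{e'}$ for all other $e'\in E^i$. Hence these $w_iw_{i+1}$ matrices are linearly independent.
\end{proof}

\begin{lemma}\label{lem:count}
Let $(A_e)_{e\in E^i}$ be any basis of $\F^{w_i\times w_{i+1}}$, for $1\le i\le d$. Then $\tr(A_{e_1}\cdots A_{e_d})\ne0$ for at least $w_1\cdots w_d$ tuples $(e_1,\dots,e_d)\in E^1\times\dots\times E^d$.
\end{lemma}
\begin{proof}
We choose $e_1,\dots,e_d$ in turn, keeping the product $B$ of the matrices chosen so far nonzero.
\begin{itemize}
\item All $w_1w_2$ choices of $e_1$ are possible, since basis vectors are nonzero.
\item Let $2\le i\le d-1$. The matrices $BA_e$ with $e\in E^i$ span the space $\{BY:Y\in\F^{w_i\times w_{i+1}}\}$, whose dimension is $\rk(B)\,w_{i+1}\ge w_{i+1}$. So at least $w_{i+1}$ choices of $e_i$ give $BA_{e_i}\ne0$.
\item In the last step, $Y\mapsto\tr(BY)$ is a nonzero linear form on $\F^{w_d\times w_1}$. So at least one choice of $e_d$ gives $\tr(BA_{e_d})\ne0$.
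\end{itemize}
Altogether we obtain at least $w_1w_2\cdot w_3\cdots w_d$ tuples.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

For $w=(m,\dots,m)$, the theorem and \eqref{eq:approx} give $\underline{\ncw}(f_0)\le m<\ncw(f_0)$. To get the equality in \eqref{eq:nc}, arrange the coefficients of a polynomial in a matrix whose rows are indexed by the first variable of a word and whose columns are indexed by the rest of the word. For an ABP of width less than $m$, this matrix has rank at most $(m-1)^2$, since $M_1$ has at most that many entries. The bound persists in the limit. For $f_0$ the rank is $m^2$, because the rows belonging to $E^1$ are nonzero by Lemma~\ref{lem:paths}(a) and have disjoint supports by \eqref{eq:unique}.

\begin{remark}
The parities serve only to establish \eqref{eq:approx} and Lemma~\ref{lem:paths}. The same proof shows that no noncommutative ABP of format $w$ computes $\sum_{p\in S}c_px_p$, whenever the $c_p$ are nonzero and $S\subsetneq\sP$ covers every edge.
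\end{remark}

\section{Commutative and monotone trace ABPs}\label{sec:comm}

From now on the variables commute.

\begin{theorem}\label{thm:comm}
Under the assumptions of Theorem~\ref{thm:main}, no commutative ABP of format $w$ computes~$f_0$.
\end{theorem}

The approximating ABP in \eqref{eq:approx} is monotone, and a monotone ABP is a commutative ABP over~$\R$. So for $w=(m,\dots,m)$ the theorem gives both inequalities in \eqref{eq:comm}.

Write $\partial_e=\partial/\partial x_e$, and $\partial_v=\sum_ev_e\partial_e$ for $v\in\F^E$. Let $\rho(h)$ be the dimension of the span of the first partial derivatives of a polynomial $h$. It is at most the number of variables that occur in~$h$. By the chain rule $\partial_v(h\circ g)=(\partial_{gv}h)\circ g$, it is unchanged by an invertible linear substitution $g$.

Let $C(e)$ be the set of edges other than $e$ that share a valid path with $e$. By symmetry, $|C(e)|$ depends only on the layer of $e$.

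\begin{lemma}\label{lem:derivative}
If $v\in\F^E$ and $v_e\ne0$, then $\rho(\partial_v\fcom)\ge|C(e)|$.
\end{lemma}
\begin{proof}
Fix $e'\in C(e)$ and a valid path $p$ through $e$ and $e'$, and put $\mu=x_p/(x_ex_{e'})$. For $t'\in C(e)$, the coefficient of $\mu$ in $\partial_{t'}\partial_v\fcom$ is the sum of $v_t$ over all edges $t$ such that $\mu x_tx_{t'}=x_q$ for some valid path $q$.

Consider such $t$ and $q$. The edges $t,t'$ occupy the layers of $e,e'$. As $t'\in C(e)$ is not in the layer of~$e$, it is in the layer of $e'$. A vertex of $p$ that lies on no edge of $\mu$ is a common endpoint of $e$ and~$e'$. It is then also an endpoint of $t'$, because $t'$ shares a valid path with $e$. So $q$ visits all vertices of $p$, which gives $q=p$, $t'=e'$ and $t=e$.

The coefficient is therefore $v_e$ if $t'=e'$ and $0$ otherwise. Since $e'$ was arbitrary, the polynomials $\partial_{t'}\partial_v\fcom$ with $t'\in C(e)$ are linearly independent.
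\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
The labels of a format $w$ ABP for $f_0$ form a linear map $g:\F^E\to\F^E$ with $f_0=\fcom\circ g$. The derivatives $\partial_ef_0$ are nonzero by Lemma~\ref{lem:paths}(a), and no two of them share a monomial by \eqref{eq:unique}. So for every $u\ne0$ we have $(\partial_{gu}\fcom)\circ g=\partial_uf_0\ne0$, and hence $g$ is invertible.

Every layer contains a marked edge, so we can choose a marked edge $e$ for which $|C(e)|$ is least among all edges. We have $\partial_ef_0=(\partial_v\fcom)\circ g$, where $v\ne0$ is the column of $g$ indexed by $e$. Lemma~\ref{lem:derivative}, applied to any nonzero coordinate of $v$, gives $\rho(\partial_ef_0)\ge|C(e)|$. On the other hand, only the variables of unmarked edges in $C(e)$ occur in $\partial_ef_0$, and $C(e)$ contains a marked edge by Lemma~\ref{lem:paths}(b). Thus $\rho(\partial_ef_0)<|C(e)|$, a contradiction.
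\end{proof}

\section{Monotone single-(source,sink) ABPs and shortest paths}\label{sec:closed}

The following result is \cite[Theorem~4.3]{BIMPS20}, where it is proved by repeatedly rescaling the edges at a vertex. The usual distance labels for shortest paths do all the rescalings at once.

\begin{theorem}
Let $\Gamma$ be a single-(source,sink) ABP with affine labels whose coefficients are real Laurent polynomials in $\eps$, nonnegative for small $\eps>0$. If $\Gamma$ computes $f+O(\eps)$, then a monotone ABP of the same format computes $f$.
\end{theorem}
\begin{proof}
We may assume $f\ne0$. Discard all edges with label zero, and then all vertices that cannot be reached from the source. Write the label of an edge $e$ as $\eps^{o(e)}\ell(e)$ plus terms of higher order in~$\eps$, where $\ell(e)\ne0$. The coefficients of $\ell(e)$ are nonnegative. Regard $o(e)$ as the length of $e$, and let $\delta(v)$ be the distance from the source to $v$. It is well defined, as the graph from source to sink is acyclic.

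Since nothing can cancel, the term of lowest order in the output of $\Gamma$ is $\eps^{\delta(\text{sink})}\sum_p\prod_{e\in p}\ell(e)$, where $p$ runs over the shortest paths from source to sink. Hence $\delta(\text{sink})=0$ and this sum is $f$. Every edge $e=(u,v)$ satisfies $\delta(u)+o(e)\ge\delta(v)$, and a path from source to sink is shortest if and only if equality holds on all its edges. Labeling the edges with equality by $\ell(e)$ and all others by $0$ therefore gives a monotone ABP for $f$.
\end{proof}

\begin{thebibliography}{BCLNWZ25}

\bibitem[BCLNWZ25]{BCLNWZ25}
M.~van den Berg, M.~Christandl, V.~Lysikov, H.~Nieuwboer, M.~Walter, and J.~Zuiddam.
The moment polytope of matrix multiplication is not maximal. arXiv:2503.22633, 2025.

\bibitem[BIMPS20]{BIMPS20}
M.~Bl\"aser, C.~Ikenmeyer, M.~Mahajan, A.~Pandey, and N.~Saurabh.
Algebraic branching programs, border complexity, and tangent spaces.
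In \emph{35th Computational Complexity Conference}, 2020. Theorem numbers refer to the arXiv version of March 2020.

\bibitem[BLF22]{BLF22}
T.~Barthel, J.~Lu, and G.~Friesecke.
On the closedness and geometry of tensor network state sets.
\emph{Letters in Mathematical Physics}, 112, 2022. arXiv:2108.00031.

\bibitem[CGLS22]{CGLS22}
M.~Christandl, F.~Gesmundo, V.~Lysikov, and V.~Steffan.
Partial degeneration of tensors. arXiv:2212.14095.

\bibitem[GLSW26]{GLSW26}
R.~Guttenberg, N.~Lhote, M.~Shirmohammadi, and J.~Worrell.
Burnside problems for matrix semigroup quotients with applications to border complexity. arXiv:2611.26102, 2026.

\bibitem[HL16]{HL16}
J.~H\"uttenhain and P.~Lairez.
The boundary of the orbit of the 3-by-3 determinant polynomial.
\emph{Comptes Rendus Math\'ematique}, 354:931--935, 2016.

\bibitem[HMS19]{HMS19}
C.~Harris, M.~Micha{\l}ek, and E.~C.~Sert\"oz.
Computing images of polynomial maps.
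\emph{Advances in Computational Mathematics}, 45, 2019. arXiv:1801.00827.

\bibitem[LQY12]{LQY12}
J.~M.~Landsberg, Y.~Qi, and K.~Ye.
On the geometry of tensor network states.
\emph{Quantum Information and Computation}, 12:346--354, 2012. arXiv:1105.4449.

\bibitem[Nis91]{Nis91}
N.~Nisan.
Lower bounds for non-commutative computation.
In \emph{23rd ACM Symposium on Theory of Computing}, pages 410--418, 1991.

\bibitem[NW97]{NW97}
N.~Nisan and A.~Wigderson.
Lower bounds on arithmetic circuits via partial derivatives.
\emph{Computational Complexity}, 6:217--234, 1997.

\end{thebibliography}

\end{document}
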